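# Critical disorder of small-world networks: Rewiring vs. clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diagonal disorder drives the eigenvalue statistics of a small-world network to the Poisson law, and simulations indicate that the required strength $w_c$ grows with the rewiring probability $p$. This article determines $w_c$ for infinitely large networks of large fixed mean degree $k$. For disorder uniform on $[-w,w]$ we prove that $w_c=[X(p)+o(1)]\,k\ln k$, where $X(p)$ is the positive root of $X^3=2p(X+1-p)^2$. Above this value the spacing ratio follows the Poisson law and the eigenvectors are localized. Below it the levels repel and the eigenvectors are extended. The function $X$ increases strictly, from $(2p)^{1/3}$ at weak rewiring to the Bethe lattice value $2$ at $p=1$.

## I. Introduction

Eigenvalue spacings distinguish the two phases of a disordered system. Levels of extended states repel, as in the Gaussian orthogonal ensemble (GOE), while levels of localized states follow Poisson statistics. The ratio of consecutive spacings [1] detects the difference without unfolding.

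Small-world networks [2] interpolate between a clustered ring and a random graph. Mishra, Raghav and Jalan [3] added diagonal disorder to them and followed the ratio numerically. They found that the disorder $w_c$ needed for Poisson statistics grows with $p$ and $k$, and proposed that it is inversely proportional to the relaxation time of the maximal entropy random walk. They obtained no formula for $w_c$. Other studies of small-world models concern small degree and are largely numerical [4,5].

Sharp results are known for graphs without short loops. On the Bethe lattice the threshold is $2k\ln k$ at large degree, in our units [6]. Bapst [7] proved this asymptotic form for regular disorder densities, using the resonance criterion of Aizenman and Warzel [8]. Aggarwal and Lopatto [9] established a mobility edge, and Liu and Lopatto [10] transferred it to eigenvectors of random regular graphs. For level statistics, Geisinger [11] proved the Poisson law on bounded-degree graphs under a decay condition far stronger than localization. GOE statistics on random regular graphs has been obtained at weak disorder [12]. Short loops are known to favor localization from simulations [13] and from the cavity solution of Husimi trees [14], which is the work closest to ours. We know of no rigorous determination of the threshold on a clustered network.

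This paper gives one for small-world networks. The threshold is proved from both sides, for level statistics as well as eigenvectors, and its dependence on $p$ is explicit.

Section II defines the model and collects the tools. Section III states and proves the theorem, then turns to Erdős–Rényi (ER) networks and the random walk. Section IV concludes. One lemma is proved in the Appendix.

## II. Methods and Techniques

*a. Model.* We use the independent-link form of the Watts–Strogatz model [15]. Place $N$ nodes on a ring, and fix an even $k$ and $p\in(0,1]$. Each pair at ring distance at most $k/2$ receives a *ring link* with probability $1-p$. Every pair receives a *shortcut* with probability $d/N$, where $d=pk$. All choices are independent, and $A_{xy}=1$ if the pair has a link of either kind.

Let $H=A+V$, with $V_x$ independent and uniform on $[-w,w]$. Put
$$\rho=\frac1{2w},\qquad L=\ln w,\qquad \theta=4\rho kL,\qquad \Lambda=p\theta\Big(1+\frac{(1-p)\theta}{2}\Big)^2 .$$
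Throughout, $\theta$ is bounded. Constants $C,c$ depend only on $p$ and this bound. Constants $C',c'$ may depend on $k$, $w$ and other fixed parameters, but not on $N$. We write $o_k(1)$ for $k\to\infty$ and $o(1)$ for $N\to\infty$.

*b. Ratio of spacings.* Let $\lambda_1<\dots<\lambda_N$ be the eigenvalues, which are almost surely simple, and $\psi_j$ the normalized eigenvectors. Define
$$\Delta_j=\rho N(\lambda_{j+1}-\lambda_j),\qquad r_j=\frac{\min(\Delta_{j-1},\Delta_j)}{\max(\Delta_{j-1},\Delta_j)} .$$
Fix a closed interval $J\subset(-w/2,w/2)$ of positive length. Averages are $\langle f\rangle=\mathbb E\sum_{\lambda_j\in J}f_j\big/\mathbb E\sum_{\lambda_j\in J}1$. To describe eigenvectors, we also choose a node $x$ with weight $\psi_j(x)^2$.

*c. Green functions.* Let $G=(Y+V)^{-1}$, with $Y$ any fixed complex symmetric matrix satisfying $\operatorname{Im}Y\le0$. Averaging over $V_x,V_y$ alone gives the standard bounds [16]
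$$\mathbb P(|G_{xx}|>\alpha)\le 2\rho/\alpha,\qquad \mathbb P(|G_{xy}|>\alpha)\le C\rho/\alpha. \tag{1}$$
Hence moments of order $s<1$ are bounded, and $\mathbb E\min(|G_{xy}|,w)\le C\rho L$.

For $G(\lambda)=(H-\lambda)^{-1}$, the number $v_x(\lambda)=V_x-1/G_{xx}(\lambda)$ does not depend on $V_x$. Replacing $V_x$ by it gives a matrix $H^{x,\lambda}$ with eigenvalue $\lambda$. Since $\partial\lambda_j/\partial V_x=\psi_j(x)^2$, a change of variables gives the spectral averaging identity
$$\mathbb E_V\sum_j\psi_j(x)^2F(\lambda_j,H)=\rho\int d\lambda\;\mathbb E_V\big[1_{|v_x(\lambda)|\le w}F(\lambda,H^{x,\lambda})\big]. \tag{2}$$
It contains the Wegner bound $\mathbb E_V\sum_{\lambda_j\in I}\psi_j(x)^2\le\rho|I|$. The same change of variables shows that $\{\lambda:v_x(\lambda)\in I\}$ has measure $|I|$. The eigenvector of $H^{x,\lambda}$ at $\lambda$ satisfies
$$\psi(x)^{-2}=v_x'(\lambda)=\|G(\lambda)\delta_x\|^2/G_{xx}(\lambda)^2. \tag{3}$$

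The difference $v_x-\lambda$ is a sum of $\deg(x)^2$ Green functions. By (1) it exceeds $w/2$ in modulus with probability at most $Ck^2\rho L/w\le C/L$. The mean eigenvalue density in $J$ is therefore $\rho N(1-O(1/L))$.

*d. Blocks.* A *block* is a connected component of the ring links. A given gap of the ring is crossed by no ring link with probability at least $p^{k^2}$, and gaps $k$ apart are independent. So the $j$th moment of the block size is at most $C_je^{Cjk^2}$.

Explore the network from a node $x$. Generation $0$ is its block, and generation $i+1$ consists of the new blocks reached by shortcuts from generation $i$. Let $S$ be the union of generations $0,\dots,R$. Shortcuts leaving $S$ are called *outer*, and $b\sim u$ denotes one with $b\in S$. Let $H'$ and $G'$ refer to the complement of $S$. For $v\in S$ and $y\notin S$,
$$G|_S=(H_S-z-\Sigma)^{-1},\quad \Sigma_{bb'}=\sum_{b\sim u,\;b'\sim u'}G'_{uu'},\quad G_{vy}=-\sum_{b\sim u}G_{vb}G'_{uy}. \tag{4}$$

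We use three facts. The first two also hold after deleting any fixed set of $o(N)$ nodes.

**(B1)** For uniform $x$, the shape of $S$ converges in total variation to that of the *block tree*. In this tree each node has a Poisson($d$) number of children. Each child is the *entrance* of an independent copy of the block of the origin in the infinite ring. By the usual branching domination, all moments of $|S|$ are bounded and $\mathbb E|S|\le C'^{\,R+1}$.

**(B2)** Given $S$, the matrix $H'$ follows the model restricted to the complement. Independently of $H'$, each pair joining generation $R$ to the complement is an outer shortcut with probability $d/N$. This holds because the exploration has not examined those pairs.

**(B3)** Condition on a tree shape and erase the outer shortcuts. The resulting network is within $o(1)$, in total variation, of the unconditioned model. Indeed, its law is the original one weighted by the number of isolated components of that shape. By the law of large numbers for local patterns, this number divided by $N$ tends in $L^1$ to a positive constant. The same holds for two roots.

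*e. Three lemmas.* Define
$$\Psi(t)=\min(|t|,w)\big(\ln_+(w/|t|)+\sqrt L\big),\qquad \nu(t)=4\rho\big(1+\sqrt{2/L}\big)\Psi(t).$$
The function $\Psi$ is nondecreasing and concave in $|t|$, hence subadditive. The first lemma rests on the isometry of Kunz and Souillard [17].

**Lemma 1.** *Let $Y$ be a real symmetric tridiagonal $n\times n$ matrix with off-diagonal entries $t_j$. For $s<1$,*
$$\mathbb E|(Y+V)^{-1}_{1n}|^s\le C'\prod_j\nu(t_j)^s,$$
*where $C'$ does not depend on $n$ or $Y$.*

*Proof.* Put $u_n=V_n+Y_{nn}$ and $u_j=V_j+Y_{jj}-t_j^2/u_{j+1}$. The entry has modulus $\Pi/|u_1|$, where $\Pi=\prod_j|t_j/u_{j+1}|$.

Let $f_j$ be the density of $u_j$ weighted by $\prod_{i\ge j}|t_i/u_{i+1}|$. With $t=t_j$ and $f=f_{j+1}$, the function $f_j$ is, up to shift and reflection, the convolution of the uniform density with $h(y)=|t/y|f(t^2/y)$. Note that $\|h\|_2=\|f\|_2$. We use the norm $\|f\|=\|f\|_\infty+(Lw)^{-1/2}\|f\|_2$.

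For $|t|\le w$, split $h$ into its parts $h_1$ on $|y|\le w$ and $h_2$ on $|y|>w$. Then
$$\|h_1\|_1=|t|\int_{|u|\ge t^2/w}\frac{f(u)}{|u|}\,du\le|t|\big(4\ln(w/|t|)+\sqrt{2L}\big)\|f\|,\qquad \|h_2\|_2\le|t|\sqrt{2/w}\,\|f\|.$$
Young's inequality gives $\|f_j\|\le\rho(1+\sqrt{2/L})\|h_1\|_1+2\sqrt\rho\,\|h_2\|_2\le\nu(t)\|f\|$. For $|t|>w$ it gives $\|f_j\|\le2\sqrt\rho\,\|f\|_2\le\nu(t)\|f\|$.

Finally, let $m(u)=\min(1,|u|^{(1-s)/2s})$. By Hölder's inequality,
$$\mathbb E(\Pi/|u_1|)^s\le\Big(\int \frac{f_1m}{|u|}\,du\Big)^s\big(\mathbb E\max(1,|u_1|^{-1/2})\big)^{1-s}\le C'\|f_1\|^s.\qquad\square$$

The second lemma describes propagation along the ring. Let $B\subset\mathbb Z$ be finite, and let $A$ be any adjacency matrix on $B$ of range $k/2$. Let $U_j=V_j-E-\sigma_j$ with $|E|\le w/2$. The real variables $\sigma_j$ are independent of each other and of $V$, and satisfy
$$\mathbb P(|\sigma_j|>w/16)\le C/L. \tag{5}$$
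Condition (5) holds if $\sigma_j$ is a sum of at most $w^2/L^2$ terms obeying (1), or of a Poisson($d$) number of them.

For $F\subset B$, define the effective hopping $T^F$ by $(A+U)^{-1}|_F=(U_F+T^F)^{-1}$. It does not depend on $U_F$. Write $t_{ab}=T^{\{a,b\}}_{ab}$.

**Lemma 2.** *The following hold uniformly in $B$, $A$, $E$ and the laws of the $\sigma_j$.*

*(i) If $|F|\le3$ and $F$ has diameter at most $k$, then $T^F-A_F\to0$ in probability as $k\to\infty$.*

*(ii) $\mathbb E\Psi(t_{ab})\le LA_{ab}+\rho L^2(A^2)_{ab}+\epsilon_{|a-b|}$, where $\sum_n\epsilon_n\le Ck\sqrt L$.*

The proof is in the Appendix.

**Lemma 3.** *Consider a compact set of pairs $(Y,\zeta)$, with $Y$ real symmetric and $\zeta$ a real vector. Suppose that in each pair the node $x$ is connected to the support of $\zeta$ through nonzero entries of $Y$. Then $\mathbb P(|((Y+V)^{-1}\zeta)_x|\le\epsilon)\to0$ as $\epsilon\to0$, uniformly over the set.*

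*Proof.* Take a shortest path from $x$ to the support, and send the potentials off this path to infinity. The limit is $\pm\zeta(\text{endpoint})$ times the product of the couplings, divided by a determinant. So this rational function of $V$ is nonzero almost everywhere. Uniformity follows from compactness and Fatou's lemma. $\square$

## III. Results

### A. Critical disorder of small-world networks

Let $X(p)$ be the positive root of
$$X^3=2p\,(X+1-p)^2. \tag{6}$$
This is the equation $\Lambda=1$ with $\theta=2/X$, so the root is unique.

**Theorem.** *Fix $p\in(0,1]$ and $\varepsilon,\gamma>0$. For every sufficiently large even $k$, the following hold as $N\to\infty$.*

*(a) Let $w\ge(X(p)+\varepsilon)k\ln k$. The law of $r_j$ converges to the Poisson density $2/(1+r)^2$ on $[0,1]$, so that $\langle r\rangle\to2\ln2-1$. For every $a>0$,*
$$\liminf_N\,\langle1_{\Delta\le a}\rangle\ge(1-\gamma)(1-e^{-a}).$$
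*The eigenvectors are localized: $\psi_j(x)^{-2}$ is bounded in probability.*

*(b) Let $\varepsilon k\ln k\le w\le(X(p)-\varepsilon)k\ln k$. The levels repel: for all sufficiently small $a$,*
$$\limsup_N\,\langle1_{\Delta\le a}\rangle\le\gamma a.$$
*The eigenvectors are extended: $\psi_j(x)^2\le C'/N$ with probability at least $1-\gamma$ for large $N$.*

Define $w_c$ as the infimum of the strengths beyond which the ratio and spacing statements of (a) always hold, say with $\gamma=1/2$. The theorem gives
$$w_c=[X(p)+o_k(1)]\,k\ln k. \tag{7}$$

The function $X$ is strictly increasing. To see this, write $\Lambda=2p(X+1-p)^2/X^3$. It decreases in $X$, and $\partial_p\Lambda$ has the sign of $X+1-3p$. For $1/3<p<1$ its value at $X=3p-1$ is $(2p/(3p-1))^3>1$. Hence $X(p)>3p-1$ for all $p<1$, and $X'(p)>0$. Also $X(p)\sim(2p)^{1/3}$ as $p\to0$.

The proof explains the cubic. Expand
$$\Lambda=p\theta\big[1+(1-p)\theta+\tfrac14(1-p)^2\theta^2\big].$$
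Between two shortcuts, a wave uses no ring link, one ring link, or two ring links through a resonant node. On a tree the bracket would be a full geometric series, and the threshold would be $\theta=1$ for every $p$. Clustering reduces the third term and removes all later ones.

### B. Poisson statistics above the threshold

Here $\Lambda$ stays below $1$ by a fixed margin.

*a. Decay on the block tree.* Let $S$ be a block tree of depth $R$ with root $x$. Put $G_0=(H_S-E-\tau)^{-1}$, where $\tau$ is diagonal, supported in generation $R$, and has $\operatorname{Im}\tau\ge0$. For $b$ in generation $R$ we construct weights $\omega(b)$, depending only on the shape, such that
$$\mathbb E_V|G_0(x,b)|^s\le C'\omega(b)^s,\qquad \mathbb E\sum_b\omega(b)\le C'\Lambda_1^R,\qquad\Lambda_1<1. \tag{8}$$
Here $C'$ does not depend on $R$ or $\tau$.

The entry $G_0(x,b)$ is a Möbius function of each $\tau_v$ with no pole in the open upper half-plane. So $|G_0(x,b)|^s$ is at most the Poisson integral of its boundary values, and it suffices to treat real $\tau$.

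The route from $x$ to $b$ enters its $i$th block at $a_i$ and leaves it at $b_i$. Eliminating all other nodes leaves a tridiagonal matrix. Its couplings are $1$ on shortcuts and $t_{a_ib_i}$ within blocks where $a_i\ne b_i$. In $t_{a_ib_i}$, the shift $\sigma_j$ is the sum of the entrance Green functions of the subtrees attached at $j$. Couplings from different blocks are independent.

Set $\phi(a,a)=1$. For $b\ne a$, let $\phi(a,b)$ be $4\rho(1+\sqrt{2/L})$ times the bound in Lemma 2(ii), provided no node of the block other than $b$ has more than $n_0=w^2/L^2$ children. Otherwise set $\phi(a,b)=\max\nu\le C\sqrt L$. In the last block use $\max\nu$. Lemma 1 and Jensen's inequality give the first part of (8), with $\omega(b)=\prod_{i<R}\nu(1)\phi(a_i,b_i)$.

A node has more than $n_0\ge ck^2$ children with probability at most $e^{-cn_0L}$. This outweighs the block moments $e^{Ck^2}$, so the exceptional case adds only $o_k(1)$ to $\mathbb E\sum_b\phi(a,b)$. Further,
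$$\mathbb E\sum_bA_{ab}=(1-p)k,\qquad \mathbb E\sum_{b\ne a}(A^2)_{ab}=(1-p)^2k(k-1). \tag{9}$$
Each generation therefore multiplies $\mathbb E\sum_b\omega(b)$ by $d\,\nu(1)\,\mathbb E\sum_b\phi(a,b)\le\Lambda+o_k(1)$. This proves (8).

*b. Decay on the finite network.* By Hölder's inequality, $\mathbb E\sum_b\omega(b)^s\le(\mathbb E|S|)^{1-s}(C'\Lambda_1^R)^s$. Fix $s<1$ so close to $1$ that this decays exponentially in $R$, and then take $R$ large.

Let $\eta=(\ln N)/N$ and $z=E+i\eta$. Let $h(x,y)$ be the least number of shortcuts on a path from $x$ to $y$. Put
$$Y_x^2=\sum_y\min\big(e^{h(x,y)/(R+1)},N\big)^2\,|G_{xy}(z)|^2 .$$
We claim that, uniformly in $|E|\le w/2$,
$$N^{-1}\sum_x\mathbb E\,Y_x^s\le C'. \tag{10}$$

Let $\chi(n)$ be the maximum of the left side over networks with at most $n$ specified nodes deleted, and write $\chi'=\chi(n+\sqrt N)$. By (4),
$$Y_x\le e\sum_{v\in S}|G_{xv}|+e\sum_{b\sim u}|G_{xb}|\,Y_u'.$$
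The first sum contributes at most $C'$ to $\chi(n)$. The event $|S|>\sqrt N$ contributes $o(1)$, by (B1) and $Y_x\le N^2$.

In the second sum, mark the outer shortcut $b\sim u$, which has probability $d/N$. Average $|G_{xb}|^s$ over $V_S$, on which $Y'_u$ does not depend. This average is always at most $C'$. Choose $\ell$ large and then $\delta$ small, and distinguish three cases.

1. *$S$ is not a block tree, or $|S|$ or the number of outer shortcuts exceeds $\ell$.* Given $S$, this event is independent of $H'$. By (B1) it contributes at most $\chi'/8$.

2. *Case 1 fails, and all off-diagonal entries of $\Sigma$ are at most $\delta$ in modulus.* Take $\tau=\operatorname{diag}\Sigma$. The resolvent identity, (1) and the Cauchy–Schwarz inequality give $\mathbb E_{V_S}|G_{xb}-G_0(x,b)|^{1/4}\le C'\ell^2(\delta+\eta)^{1/4}$. Interpolation with a bounded moment of order between $s$ and $1$ makes the $s$th moment small too. By (8) and the choice of $R$, this case contributes at most $\chi'/8$.

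3. *Neither holds.* Then two distinct outer shortcuts have endpoints $v,v'$ with $|G'_{vv'}|>\delta/\ell^2$. We may assume the second is unmarked. Let $K=\sqrt{\ln N}$. The Ward identity reads $\sum_{v'}|G'_{vv'}|^2=\operatorname{Im}G'_{vv}/\eta$. If $|G'_{vv}|\le K$, the expected number of such second shortcuts is therefore at most $C'K/(N\eta)=o(1)$. For the opposite event we use
$$\mathbb E_{V_v}\big[Y_u'^{\,s}\,1_{|G'_{vv}|>K}\big]\le C'K^{s-1}\,\mathbb E_{V_v}Y_u'^{\,s}. \tag{11}$$
Summing over the first shortcut shows that this case contributes $o(1)\chi'$.

To prove (11), write $Y'_u=\|\alpha+\Gamma\beta\|$, where $\Gamma=G'_{vv}=1/(V_v-\tau_0)$ and $\alpha,\beta,\tau_0$ do not depend on $V_v$. The left side vanishes unless $\tau_0$ is within distance $1$ of $[-w,w]$. It is at most $C'K^{s-1}(\|\alpha\|^s+\|\beta\|^s)$. There are two unit intervals of values of $V_v$ on which $|\Gamma|\le1$ and between which $\Gamma$ differs by at least $c'$. Comparing them gives $\|\alpha\|^s+\|\beta\|^s\le C'\mathbb E_{V_v}Y_u'^{\,s}$, which proves (11).

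Thus $\chi(n)\le C'+\frac12\chi(n+\sqrt N)$ for $n\le5\sqrt N\ln N$. Iterating $\lceil4\ln N\rceil$ times and using $\chi\le N^2$ proves (10).

*c. Eigenvectors.* Let $P$ be the spectral projection on $[E-\eta,E+\eta]$, and put $q_x=\|P\delta_x\|$. Then $q_x\le\sqrt2\,\eta\|PG(z)\delta_x\|$.

Split $G(z)\delta_x$ at $h(x,y)=c'\ln N$, with $c'$ so small that the inner set has mean size at most $\sqrt N$. The outer part has norm at most $N^{-c'/(R+1)}Y_x$. The projection of the inner part has norm at most $Y_x(\sum_{\rm inner}q_y^2)^{1/2}$. By the Wegner bound, this last sum has mean at most $2\rho\eta\sqrt N$. For uniform $x$ we conclude that
$$Nq_x\to0\quad\text{in probability}. \tag{12}$$

Let $\lambda=E+O(1/N)$. The Wegner bound shows that $[N\operatorname{dist}(\lambda,\operatorname{spec}H)]^{-1}$ is bounded in probability. Hence so is
$$\|G(\lambda)\delta_x\|^2\le4Y_x^2+q_x^2/\operatorname{dist}(\lambda,\operatorname{spec}H)^2. \tag{13}$$
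So is $1/G_{xx}=V_x-v_x$, by (1). Equations (2) and (3) now give the localization statement.

*d. Level statistics.* Take $E$ uniform in $J$ and $x$ uniform. We need two observations.

First, let $I=[E-a/N,E+b/N]$ and $\lambda=E+\beta/N\in I$. On the event $|v_x(\lambda)|\le w$, and up to probability $o(1)$,
$$H^{x,\lambda}\text{ has no eigenvalue in }I\text{ other than }\lambda\iff H\text{ has no eigenvalue in }I. \tag{14}$$
The implication from right to left is rank-one interlacing.

Conversely, suppose $\lambda_j\in I$. By the Wegner bound we may assume that it is at distance at least $\epsilon/N$ from $\lambda$ and from the ends of $I$. We have $\|(H^{x,\lambda}-\lambda_j)\psi_j\|\le2wq_x$, which is $o(1/N)$ by (12). The overlap of $\psi_j$ with the eigenvector at $\lambda$ is at most $2wq_x/|\lambda_j-\lambda|=o(1)$. So $H^{x,\lambda}$ has a second eigenvalue within $o(1/N)$ of $\lambda_j$.

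Second, put $D(\lambda)=(\rho/N)\sum_x1_{|v_x(\lambda)|\le w}$ and $\varrho=\mathbb E_VD(E)$. Then
$$D(E+\beta/N)-\varrho\to0\quad\text{in probability}. \tag{15}$$
To see this, replace the indicator by a Lipschitz function of $|V_x-1/G_{xx}|$ that differs from it only on $(w,w+\epsilon)$. The mean error is $O(\epsilon)$, because $v_x$ preserves Lebesgue measure. The new function is Lipschitz in $G_{xx}$.

By (13) and the resolvent identity, we may next replace $G_{xx}(\lambda)$ by $G_{xx}(E+i\eta_0)$, where $\eta_0=N^{-1/5}$. The resulting average does not depend on $\beta$. Changing one potential changes it by at most $C'/(N\eta_0^2)$, so its variance over $V$ tends to zero by the Efron–Stein inequality. This proves (15).

Fix $a$, and let $F(b)$ be the probability over $V$ that $I$ contains no eigenvalue. Apply (2), summed over $x$, to the first eigenvalue after $E-a/N$. By (14) and (15),
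$$F(b)=1-\varrho\int_{-a}^bF(\beta)\,d\beta+o(1),$$
where the error tends to zero in mean. Gronwall's inequality gives $F(b)=e^{-\varrho(a+b)}+o(1)$. A second application of (2) yields
$$\langle1_{\Delta_{j-1}>\rho a,\ \Delta_j>\rho b}\rangle=\frac{\mathbb E[\varrho\,e^{-\varrho(a+b)}]}{\mathbb E\varrho}+o(1).$$

Adjacent spacings are thus a mixture of pairs of independent exponential variables with a common rate. Their ratio has density $2/(1+r)^2$, whatever the rate. Since $\varrho\le\rho$, concavity and the Cauchy–Schwarz inequality give $\langle1_{\Delta\le a}\rangle\ge(1-e^{-a})\,\mathbb E\varrho/\rho-o(1)$. As $\mathbb E\varrho=\rho(1-O(1/L))$, part (a) is proved. $\square$

### C. Level repulsion below the threshold

Here $\Lambda$ exceeds $1$ by a fixed margin. The mechanism is delocalization by rare resonances, as in Ref. [8]. We work at real $|E|\le w/2$, and all estimates are uniform in $E$. We prove the bounds with $C\gamma$ in place of $\gamma$, which suffices.

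*a. Recursion.* Suppose each child of a block carries a real pair $(\Gamma,Z)$. Let $\sigma_b$ and $\zeta_b$ be the sums of $\Gamma$ and of $Z$ over the children of $b$. A block with entrance $a$ returns
$$\Gamma=g_{aa},\qquad Z=-\sum_bg_{ab}\zeta_b,\qquad g=(A+V-E-\sigma)^{-1}. \tag{16}$$
Independent pairs with law $\mathfrak m_0$ generate laws $\mathfrak m_1,\mathfrak m_2,\dots$. For $i\ge1$, the variable $\Gamma$ obeys (1), so Lemma 2 applies.

*b. Gain along one route.* Put $w'=w/8$. Add at $b$ one marked child whose value $\Gamma'$ satisfies $|\Gamma'|\le w'$. We claim that
$$d\,\mathbb E\sum_b1\{\ln|g_{ab}|\in d\xi,\ |g_{aa}|\le w'\}\ \ge\ e^{-\xi}\,\mathsf K(d\xi), \tag{17}$$
where $\mathsf K$ is a symmetric measure on $[-2L,2L]$, independent of $\Gamma'$, with mass at least $\Lambda-o_k(1)$.

Restrict to the event that $\sigma_a$, $\sigma_b$ and the diagonal entries of $T=T^{\{a,b\}}$ are at most $w/16$ in modulus. For $b\ne a$, also require $1/2\le|t|\le w'$, where $t=t_{ab}$. Then $g_{aa}=1/u_a$ and $|g_{ab}|=|t/(u_au_b)|$, with
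$$u_b=V_b-E-\sigma_b-\Gamma'+T_{bb},\qquad u_a=V_a-E-\sigma_a+T_{aa}-t^2/u_b .$$
Keep only $t^2/w'\le|u_b|\le w'$ and $1/w'\le|u_a|\le w'$. On these ranges both variables have conditional density $\rho$.

Thus $\xi_b=\ln|t/u_b|$ has density $2\rho|t|e^{-\xi_b}$ on $|\xi_b|\le\ln(w'/|t|)$. Likewise $\xi_a=-\ln|u_a|$ has density $2\rho e^{-\xi_a}$ on $|\xi_a|\le\ln w'$. For $b=a$ only the second factor occurs. This gives (17) with a symmetric $\mathsf K$ of mass
$$4d\rho\ln w'\,\Big[1-o_k(1)+4\rho\,\mathbb E\sum_{b\ne a}|t|\ln(w'/|t|)\,1_{\rm restrictions}\Big].$$

If $A_{ab}=1$, then $t$ is close to $1$ with high probability by Lemma 2(i). This contributes $(1-o_k(1))L$ to the expectation.

Now let $j$ be a common ring neighbor of $a$ and $b$, and put $F=\{a,b,j\}$. With probability $1-o_k(1)$ the following hold, and none of them involves $V_j$:

- $T^F=A_F+o_k(1)$;
- $|\sigma_a|,|\sigma_b|,|\sigma_j|\le w/16$;
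- $|U_l|>1$ for every other common ring neighbor $l$.

With $u=U_j+T^F_{jj}$, we have $T_{ii'}=T^F_{ii'}-T^F_{ij}T^F_{ji'}/u$. For $32/w\le|u|\le1/L$ the restrictions hold and $|t|=(1+o_k(1))/|u|$. The contribution is at least
$$(1-o_k(1))\,2\rho\int_{32/w}^{1/L}\ln(w'u/2)\,\frac{du}{u}=(1-o_k(1))\,\rho L^2 .$$
These events are disjoint for different $j$, and disjoint from the event that $t$ is close to $1$. With (9), the mass is at least $\Lambda-o_k(1)$, as claimed.

Compose (17) over $n$ generations. Under the normalized measures $\mathsf K$, the total $\xi$ is a sum of independent, bounded, symmetric steps. Each step exceeds $\ln2$ with probability at least $1/5$. By symmetry and Chebyshev's inequality, the sum lies in $[\ln2,C'\sqrt n]$ with probability at least $1/20$.

So the expected number of routes that amplify the marked $Z$ by at least $2$, and end with $|\Gamma|\le w'$, is at least $(\Lambda-o_k(1))^ne^{-C'\sqrt n}/20$. Fix $n$ so that this is at least $4$.

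*c. Amplification.* Say that a law *reaches* $t>0$ if $\mathbb P(|Z|\ge t,\ |\Gamma|\le1/\epsilon_0)\ge\epsilon_0/2$.

**Lemma 4.** *For every sufficiently small $\epsilon_0$ there is an $R$ with the following property. If $\mathfrak m_0$ reaches $t$, then the output of the block tree of depth $R$ satisfies $|Z|\ge4t$ with probability at least $1-\gamma$.*

*Proof.* Let $f_i(t)=\mathfrak m_i(|Z|\ge t,\ |\Gamma|\le w')$. For $i\ge1$,
$$\mathfrak m_i(|Z|>\epsilon_0t)\le\epsilon_0\quad\Longrightarrow\quad f_{i+n}(t)\ge2f_i(t). \tag{18}$$
Indeed, count the trees in which exactly one input exceeds $\epsilon_0t$, and treat that input as the marked child (the Mecke formula [18]). Require it to lie in the event defining $f_i(t)$. The amplifying routes give $4f_i(t)$.

Discard routes for which another input exceeds $\epsilon_0t$. Also discard those for which the moduli of the coefficients of the other inputs sum to more than $1/\epsilon_0$. By (1) and the moment bounds on the tree, this removes at most $C'\sqrt{\epsilon_0}f_i(t)$. On the remaining routes $|Z|\ge2t-t$, which proves (18).

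Suppose $\mathfrak m_i$ reaches $t$. With probability at least $c'$, the next generations form a chain of one-node blocks, each with one child. In the first of them, $1/(2w+1/\epsilon_0)\le|\Gamma|\le1$ with probability at least $1/2$. In each later one, $2\le|\Gamma|\le w'$ with probability at least $c'$. After a bounded number of steps, therefore, $f(2t/\epsilon_0)\ge c'$.

As long as the law does not reach $2t$, (1) shows that the hypothesis of (18) holds at level $2t/\epsilon_0$. Then $f(2t/\epsilon_0)$ doubles every $n$ steps, which can happen only boundedly often. Hence there is an $n_1$, independent of the law, such that $2t$ is reached within $n_1$ steps.

For any $j$ and large $R$, it follows that some level $t'\ge2^{(R-j)/n_1-2}t$ is reached with between $j$ and $j+n_1$ steps remaining. The tree dies out with probability at most $e^{-cd}$, and otherwise grows without bound. So for large $j$, with probability at least $1-\gamma/2$, some node of the last generation of the remaining tree has a single child, and that child has $|Z|\ge t'$. Then $\max_b|\zeta_b|\ge t'$.

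The size of the remaining tree and its shifts $\sigma_b$ are bounded in probability. Lemma 3 gives $|Z|\ge c't'$ with probability at least $1-\gamma$, where $c'$ does not depend on $R$. Now take $R$ large. $\square$

*d. The Green function between distant nodes.* We show that for independent uniform $x,y$, some $\epsilon'>0$ and all large $N$,
$$\mathbb P(|G_{xy}(E)|\ge\epsilon')\ge1-C\gamma. \tag{19}$$
Let $Q_\epsilon$ be the fraction of pairs $u,v$ with $|G_{uv}|>\epsilon$. We first prove that $\mathbb P(Q_\epsilon\le\epsilon)\le C\gamma$ for small $\epsilon$.

Take further independent uniform nodes $x_1,\dots,x_m$, with $m=\lceil1/\gamma\rceil$. Explore from $x$ to depth $R$. Let $\mathfrak m_0$ be the empirical law of $(G'_{uu},G'_{uy})$ over $u$. By (B3) it is asymptotically independent of the shape of $S$. By (B2) the outer neighbors supply independent samples from it. Let $Z_*$ be the output of (16) with these inputs.

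Let $t$ be the upper $\gamma/m$ quantile of $|G'_{uy}|$. With probability at least $1-\gamma$, the node $y$ lies in the giant component of the shortcuts, and then $t>0$ by Lemma 3. By (1) and Markov's inequality, $\mathfrak m_0$ reaches $t$ with probability at least $1-C\gamma$, if $\epsilon_0$ is small.

Put $\zeta_*=\max_b|\zeta_b|$. Lemmas 3 and 4 show that, with probability at least $1-C\gamma$,
$$|Z_*|\ge4t,\qquad |Z_*|\ge c'\zeta_*,\qquad \max_i|G'_{x_iy}|\le t .$$

Suppose $Q_\epsilon\le\epsilon$ for the erased network. Apart from a probability that vanishes with $\epsilon$, all off-diagonal entries of $G'$ among the outer neighbors and the $x_i$ are then at most $\epsilon$. By (4), the resolvent identity and (1),
$$|G_{xy}-Z_*|\le\epsilon\,\Xi\,\zeta_*,\qquad |G_{x_iy}-G'_{x_iy}|\le\epsilon\,\Xi\,\zeta_*,$$
where $\Xi$ is bounded in probability uniformly in $\epsilon$ and $N$.

For small $\epsilon$, it follows that $|G_{xy}|>\max_i|G_{x_iy}|$ on this event, apart from probability $C\gamma$. But $x,x_1,\dots,x_m$ are exchangeable, so this inequality has probability at most $1/(m+1)$. With (B3), we obtain $\mathbb P(Q_\epsilon\le\epsilon)\le C\gamma$.

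Fix this $\epsilon$, and explore afresh from both $x$ and $y$ to a large depth. With probability at least $1-C\gamma$, the erased network has $Q_\epsilon>\epsilon$ and both last generations contain as many blocks as we wish.

Pair their entrances as $(b_i,b_i')$. Independently for each $i$, with probability at least $\epsilon(de^{-d})^2-o(1)$, both entrances have exactly one outer neighbor and $|\Sigma_{b_ib_i'}|>\epsilon$. So this happens for some $i$ with probability at least $1-C\gamma$.

Since $\Sigma$ vanishes outside the last generations, $x$ and $y$ are then connected in $A_S-\Sigma$ by entries of modulus at least $\epsilon$. Both $|S|$ and $\Sigma$ are bounded in probability. Lemma 3 gives (19).

By (19) and Markov's inequality, $\|G\delta_x\|^2\ge\epsilon'^2N/2$ with probability at least $1-C\gamma$. With (1)–(3), this proves that the eigenvectors are extended.

*e. Repulsion.* Let $\eta=a/(\rho N)$ and $z=E+i\eta$. Write the restriction of $G(z)$ to $\{x,y\}$ as $g=(\operatorname{diag}(V_x,V_y)-\mathsf B)^{-1}$. The matrix $\mathsf B$ does not depend on $V_x,V_y$. Put $\beta=\operatorname{Im}\mathsf B_{11}\operatorname{Im}\mathsf B_{22}$.

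We have $\det\operatorname{Im}g=\det\operatorname{Im}\mathsf B\,|\det g|^2$. Two Cauchy integrals give Minami's formula [19],
$$\iint_{\mathbb R^2}\det\operatorname{Im}g\;dV_x\,dV_y=\pi^2\left[\frac{\beta-(\operatorname{Im}\mathsf B_{12})^2}{\beta+(\operatorname{Re}\mathsf B_{12})^2}\right]^{1/2}. \tag{20}$$

The real matrices $g(E)$ and $\mathsf B(E)$ are bounded in probability, by (1). Since $\mathsf B_{12}(E)=G_{xy}/\det g(E)$, equation (19) gives $|\mathsf B_{12}(E)|\ge c'$ with probability at least $1-C\gamma$.

The average of $\|G(E)\delta_x\|^2/N$ over $x$ equals $N^{-2}\sum_j(\lambda_j-E)^{-2}$. This is bounded in probability by the Wegner bound. Hence $g(z)-g(E)$ and $\mathsf B(z)-\mathsf B(E)$ are $O(a)$ in probability, and $\beta=O(a^2)$. For small $a$, the mean of (20) is therefore at most $C\gamma$.

Let $n(E)$ count the eigenvalues in $[E-\eta,E+\eta]$. Then
$$\frac{n(E)(n(E)-1)}{4\eta^2}\le(\operatorname{tr}\operatorname{Im}G)^2-\operatorname{tr}(\operatorname{Im}G)^2=\sum_{x\ne y}\det\operatorname{Im}g .$$
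So $\mathbb E\,n(E)(n(E)-1)\le C\gamma(\rho N\eta)^2=C\gamma a^2$.

Each spacing $\Delta_j\le a$ contributes a pair to this count for all $E\in[\lambda_j,\lambda_j+\eta]$. Integrating over $E$ bounds the expected number of such spacings by $C\gamma a\rho N|J|$. Dividing by the mean number of eigenvalues in $J$ proves part (b). $\square$

### D. ER random networks

At $p=1$ the model is exactly the ER graph $G(N,k/N)$, and $X(1)=2$. Its transition from level repulsion to Poisson statistics therefore lies at $w_c=[2+o_k(1)]k\ln k$, the Bethe lattice value. Every $p<1$ gives a strictly smaller constant.

### E. Maximal entropy random walk

Equation (7) can be compared with the relation $\tau\propto1/w_c$ proposed in Ref. [3]. Consider the maximal entropy random walk [20] on the averaged adjacency matrix $\mathbb EA$. This matrix is circulant, so the transition matrix is $\mathbb EA$ divided by its top eigenvalue.

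As $N\to\infty$, the top eigenvalue tends to $k$ and the next largest modulus tends to $(1-p)k$. The relaxation time is thus $\tau=1/|\ln(1-p)|$. Taking $k\to\infty$ and then $p\to0$ gives
$$w_c\sim(2/\tau)^{1/3}\,k\ln k .$$
The trend agrees with Ref. [3], but the exponent is $1/3$. This comparison concerns the averaged network only. We make no claim about the walk on an individual realization.

## IV. Conclusion

We have located the onset of Poisson statistics in disordered small-world networks at large degree. The critical disorder is $X(p)k\ln k$ to leading order, with $X$ given by the cubic (6). This proves that $w_c$ increases with rewiring, and shows that at leading order the increase is due to the loss of clustering.

The result has three limitations. Below $w_c$ we prove level repulsion and extended eigenvectors, but not the full GOE law or the GOE ratio distribution. The proof uses independent links, whereas the original rewiring algorithm keeps one endpoint of each link fixed. Finally, the error terms decay only as inverse powers of $\ln k$, so (7) is not a numerical prediction for degrees such as $k=20$.

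## Appendix: Proof of Lemma 2

*a. Eliminating nonresonant nodes.* Assume first that $|B|\le w^2$, and let $F$ be any set of at most three nodes. Put $\kappa=L^3$ and $\mathcal R=\{j\notin F:|U_j|\le\kappa\}$. Let $D_j=1/U_j$ for $j\notin\mathcal R\cup F$, and $D_j=0$ otherwise.

The density of $U_j$ is at most $\rho$, so
$$|D_j|\le1/\kappa,\qquad \mathbb ED_j^2\le2\rho/\kappa,\qquad \mathbb E|D_j|\le C\rho L,\qquad|\mathbb ED_j|\le C\rho .$$
For the last bound, the conditional mean is $O(\rho)$ by cancellation when $|\sigma_j|\le w/16$. Otherwise it is $O(\rho L)$, and (5) applies.

Since $k\rho\le C/L$, Bernstein's inequality and a union bound give an event $\mathcal G$ of probability at least $1-e^{-cL^2}$ on which, for all $i,j$,
$$|(ADA)_{ij}|\le C/L,\qquad\sum_{|l-i|\le k}|D_l|\le C .$$

Eliminating the nodes outside $\mathcal R\cup F$ replaces $A$ by $M=\sum_{n\ge0}(-AD)^nA$. On $\mathcal G$, the $n$th term has range $(n+1)k/2$ and entries at most $(C/L)^{\lceil n/2\rceil}$. Hence
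$$|M_{ij}-A_{ij}|\le e_{ij}:=CL^{-1}e^{-|i-j|/k}.$$
Put $\mu_{ij}=A_{ij}+e_{ij}$.

*b. Resonant nodes.* Condition on $\mathcal R$ and on the nonresonant values, which together determine $\mathcal G$ and $M$. We have $\pi_j=\mathbb P(j\in\mathcal R)\in[\rho\kappa,2\rho\kappa]$. The resonant $U_j$ are independent, with density at most $\rho/\pi_j\le1/\kappa$. With $g=(M+U)_{\mathcal R}^{-1}$,
$$T^F_{ii'}=M_{ii'}-\sum_{j,l\in\mathcal R}M_{ij}\,g_{jl}\,M_{li'}. \tag{A1}$$

Expand $g_{jl}$ over self-avoiding paths and take moments of order $s=0.9$, as in Ref. [16]. Each node on a path costs $C\kappa^{-s}$ from its potential, and $2\rho\kappa$ for being resonant. Since $\sum_j\mu_{ij}^se^{|i-j|/2k}\le Ck$, each step costs at most $Ck\rho\kappa^{0.1}\le CL^{-0.7}$. Therefore
$$\mathbb E\big[1_{\mathcal G}\,|T^F_{ii'}-M_{ii'}|^s\big]\le CL^{-0.7}e^{-|i-i'|/2k}. \tag{A2}$$
This proves (i) for $|B|\le w^2$.

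For (ii), apply subadditivity of $\Psi$ to (A1). Integration by parts shows that if $\mathbb P(|Y|>\alpha)\le y/\alpha$ for all $\alpha$, with $y\le w$, then
$$\mathbb E\Psi(Y)\le\tfrac y2\big(\ln(w/y)+2\sqrt L\big)^2. \tag{A3}$$
There are three kinds of terms, and each error below is bounded by a function of $|a-b|$.

*Direct term.* We have $\Psi(M_{ab})\le LA_{ab}$, up to errors that sum over $b$ to $O(k\sqrt L)$.

*Terms with $j=l$.* Given $j\in\mathcal R$, (A3) applies with $y=2\rho\mu_{aj}\mu_{jb}/\pi_j$. The term contributes at most
$$\rho\,\mu_{aj}\mu_{jb}\Big(\ln\frac{w\kappa}{\mu_{aj}\mu_{jb}}+2\sqrt L\Big)^2 .$$
Common neighbors give $\rho L^2(A^2)_{ab}(1+O(L^{-1/2}))$. All other $j$, summed also over $b$, give $O(\rho k^2L)=O(k)$.

*Terms with $j\ne l$.* Here $g_{jl}=-t/(uu'-t^2)$. The variables $u,u'$ are shifts of $U_j,U_l$, and $t$ does not depend on them. The path expansion gives $\mathbb E[1_{\mathcal G}|t|^s\mid j,l\in\mathcal R]\le Ce^{-|j-l|/2k}$.

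In a square of side $2\kappa$, the set $|uu'-t^2|<|t|/\alpha$ has area at most $C\kappa^{1-s}|t|^s/\alpha$. Indeed, on $|u|\ge|t|/2$, integrating first over $u'$ gives at most $(4|t|/\alpha)\ln(1+2\kappa/|t|)$. The same holds with $u$ and $u'$ exchanged. The remainder is empty unless $|t|<4/(3\alpha)$, and has area at most $\min(t^2,4\kappa^2)$.

So (A3) applies with $y=C\mu_{aj}\mu_{lb}\kappa^{-1-s}e^{-|j-l|/2k}$. Multiplying by $\pi_j\pi_l\le4\rho^2\kappa^2$ and summing over $j,l,b$ gives $C\rho^2\kappa^{0.1}k^3L^2=O(kL^{0.3})$.

The complement of $\mathcal G$ contributes at most $e^{-cL^2}$ for each $b$. This proves (ii) for $|B|\le w^2$.

*c. Long blocks.* We use a finite-volume argument in the manner of Ref. [21]. Put $\ell=kL^2$, and let $G_B=(A+U)_B^{-1}$. Integrating over $U_i,U_{i'}$ gives $\mathbb E|G_B(i,i')|^{1/2}\le C\,\mathbb E\min(1,|t_{ii'}|^{1/2})$. By (A2) this is at most $e^{-cL^2}$ when $|B|\le w^2$ and $|i-i'|\ge\ell/2$.

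For general $B$, let $B_1$ and $B_2$ be its parts within distances $\ell$ and $\ell+k/2$ of $i$. For $i'\notin B_2$, two resolvent expansions give
$$G_B(i,i')=\sum G_{B_1}(i,u)\,A_{uu'}\,G_B(u',v')\,A_{v'v}\,G_{B\setminus B_2}(v,i'),$$
with $u',v'\in B_2\setminus B_1$. There are at most $Ck^4$ terms. Average the middle factor over $U_{u'},U_{v'}$ using (1). The outer factors are independent, and the first has half-moment at most $e^{-cL^2}$. Iteration yields, for every $B$,
$$\mathbb E|G_B(i,i')|^{1/2}\le C\exp\big(-cL^2\lfloor|i-i'|/2\ell\rfloor\big).$$

Now $\Psi(t)\le Cw|t|^\beta$ for $\beta=1/4$ and $1/2$. For $|a-b|>4\ell$, the coupling $t_{ab}$ is a sum of at most $k^2$ such Green functions. These $b$ contribute $e^{-cL^2}$ in total.

For the remaining $b$, and for part (i), restrict $B$ to distance $10\ell$ from $a\in F$. This set has at most $w^2$ nodes. By the resolvent identity and the Cauchy–Schwarz inequality, the change in $T^F$ has quarter-moment at most $e^{-cL^2}$. Subadditivity of $\Psi$ completes the proof. $\square$
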